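\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\atyp}{\operatorname{atyp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\lab}[2]{{#1}\,{#2}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\begin{document}

\title[Complexity for modules over $\gl(m|n)$]{An elementary computation of complexity for modules over the Lie superalgebra $\gl(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

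\begin{abstract}
Let $\F$ be the category of finite dimensional $\gl(m|n)$-supermodules on which the even subalgebra acts semisimply. Boe, Kujawa and Nakano proved that a Kac module of atypicality $k$ has complexity $(m+n)k-k^{2}$ in $\F$, and that a simple module of atypicality $k$ has complexity $(m+n)k-k^{2}+k$. We give a short, self-contained proof. Both formulas are derived from one exact sequence of Kac modules and a count of the lattice points in a box.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\g=\gl(m|n)$ be the general linear Lie superalgebra over $\C$, and let $\F$ be the category of finite dimensional $\g$-supermodules on which the even subalgebra $\g_{0}$ acts semisimply. The \emph{complexity} $c_{\F}(M)$ of a module $M$ is the polynomial rate at which the terms of its minimal projective resolution grow. This notion goes back to Alperin \cite{Al} in the setting of finite groups, where it equals the dimension of a cohomological support variety. In $\F$ the complexity is always finite \cite{BKN3}, but the cohomology ring is too small to measure it.

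Boe, Kujawa and Nakano \cite{BKN4} nevertheless determined the complexity of the Kac modules $K(\la)$, the dual Kac modules $K^{-}(\la)$ and the simple modules $L(\la)$. If $\la$ has atypicality $k$, then
\begin{align}
c_{\F}(K(\la))=c_{\F}(K^{-}(\la))&=(m+n)k-k^{2},\label{E:kac}\\
c_{\F}(L(\la))&=(m+n)k-k^{2}+k.\label{E:simple}
\end{align}
They deduced that for each of these modules $M$,
\begin{equation}\label{E:geometric}
c_{\F}(M)=\dim\X_{M}+\dim\V_{(\g,\g_{0})}(M),
\end{equation}
where $\X_{M}$ is the associated variety of \cite{DS} and $\V_{(\g,\g_{0})}(M)$ is the support variety of \cite{BKN1}.

Their argument for Kac modules relies on rank varieties and on Serganova's block equivalences. For simple modules it first reduces to one module of each atypicality by means of the generalized Kac--Wakimoto conjecture \cite{Se}. It then passes to $\gl(k|k)$ by a bijection of Su and Zhang \cite{SZ}, and combines Brundan's Kazhdan--Lusztig theory \cite{Br} with theorems of Schmid and Ehrhart.

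The purpose of this paper is to prove \eqref{E:kac} and \eqref{E:simple} without appealing to any of these results. Beyond the basic formalism of $\F$, we use only Pieri's rule, Weyl's dimension formula, the description of central characters, and Kac's theorem that typical Kac modules are projective.

The plan is as follows. An indecomposable summand of the $d$th term of a minimal resolution has dimension $O(d^{k(m+n-k-1)})$, and this order is attained when the atypical entries of its highest weight are widely spaced. So we have to count the summands and locate enough of them. A single recursion, which has the same form in every block, does both. It applies to each $\la$ directly, so no reduction to a special block or a special module is needed. For the lower bounds we count summands in all degrees up to a bound at once, and this replaces the polytope of \cite{BKN4} by a box.

The results of Sections~\ref{S:translation} and~\ref{S:KL} are essentially known, and we prove them in full because the proofs are short. The method of translation functors, the parity vanishing and the product formula for extensions of simple modules are found in \cite{Br}; the argument by parity is that of Cline, Parshall and Scott \cite{CPS}. For the translation of simple modules see also \cite[Lemma 4.6.1]{EHS}. The recursion is a form of the Lascoux--Sch\"utzenberger recursion, which Brundan and Stroppel used to resolve cell modules \cite[Section 5]{BS2}, and the bound $k!$ below also follows from \cite{SZ}. Related recursions were applied to complexity by Boe and Kujawa \cite{BK} in type $P$, and by Coulembier and Serganova \cite{CS} and Zhao \cite{Zh} in category $\mathcal{O}$, where one counts summands instead of dimensions. Zhao also obtains lower bounds by summing over degrees. Our use of Weyl's formula follows \cite{BKN4}. The contribution here is the direct route from the recursion to \eqref{E:kac} and \eqref{E:simple}.

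Section~\ref{S:prelim} fixes notation. The exact sequence of Kac modules is constructed in Section~\ref{S:translation}, and its homological consequences are drawn in Section~\ref{S:KL}. After estimating the dimensions of projective modules in Section~\ref{S:proj}, we prove \eqref{E:kac} in Section~\ref{S:kac} and \eqref{E:simple} in Section~\ref{S:simple}. The last section recovers \eqref{E:geometric}.

\section{Preliminaries}\label{S:prelim}

\subsection{The Lie Superalgebra $\gl(m|n)$}\label{SS:gl}
Let $m,n\geq1$, and write $\g=\g_{-1}\oplus\g_{0}\oplus\g_{1}$. Here $\g_{0}=\gl(m)\oplus\gl(n)$, while $\g_{1}$ and $\g_{-1}$ are spanned by the matrix units $E_{i,j}$ and $E_{j,i}$, respectively, with $i\leq m<j$. Put $\fp=\g_{0}\oplus\g_{1}$. For a $\g_{0}$-module $N$, regarded as a $\fp$-module with $\g_{1}N=0$, set $K(N)=U(\g)\otimes_{U(\fp)}N$.

Let $L_{0}(\la)$ be the simple finite dimensional $\g_{0}$-module of highest weight $\la=(\la_{1},\dots,\la_{m+n})$. The \emph{Kac module} $K(\la)=K(L_{0}(\la))$ has a simple head $L(\la)$, which occurs in it only once. The projective cover of $L(\la)$ is denoted by $P(\la)$. The \emph{dual Kac module} is $K^{-}(\la)=\Hom_{U(\g_{-1}\oplus\g_{0})}(U(\g),L_{0}(\la))$.

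We record $\la$ by the two sets
\[
A(\la)=\{\la_{i}+m+1-i\mid 1\leq i\leq m\},\qquad B(\la)=\{j-\la_{m+j}\mid 1\leq j\leq n\},
\]
of sizes $m$ and $n$. The \emph{atypicality} of $\la$ is $\atyp(\la)=|A(\la)\cap B(\la)|$. If it is zero, then $K(\la)=K^{-}(\la)=L(\la)$ is projective \cite{Kac}, and \eqref{E:kac} and \eqref{E:simple} hold. If it is positive, then all elements of $A(\la)\cup B(\la)$ are congruent modulo $\Z$, and tensoring with a one dimensional module makes them integers.

From now on we therefore consider only modules with integer weights. Up to parity shifts of direct summands, we may also assume that a vector of weight $\mu$ has parity $\mu_{m+1}+\dots+\mu_{m+n}$. We keep the name $\F$ for the category of these modules, with even morphisms. It contains the natural module $V=V_{\bar0}\oplus V_{\bar1}$. The \emph{degree} of a weight vector is its eigenvalue under $E_{1,1}+\dots+E_{m,m}$, so that $\g_{\pm1}$ changes degrees by $\pm1$.

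The negative supertranspose is an automorphism $\omega$ of $\g$ which interchanges $\g_{1}$ and $\g_{-1}$. Twisting $M^{*}$ by $\omega$ gives an exact duality $M\mapsto M^{\vee}$ on $\F$ which preserves characters and tensor products. It fixes every simple module, and $K(\la)^{\vee}\cong K^{-}(\la)$.

\subsection{Complexity}\label{SS:complexity}
Let $P_{\bullet}(M)$ be the minimal projective resolution of $M\in\F$. The multiplicity of $P(\mu)$ in $P_{d}(M)$ is $\dim\Ext^{d}(M,L(\mu))$. By definition, $c_{\F}(M)$ is the least integer $c\geq0$ such that $\dim P_{d}(M)=O(d^{c-1})$. Hence, to prove that $c_{\F}(M)=c$ for a given $c\geq1$, it is enough to show that
\begin{equation}\label{E:criterion}
\dim P_{d}(M)=O(d^{c-1})\qquad\text{and}\qquad\sum_{d\leq Cr}\dim P_{d}(M)\geq\epsilon r^{c}
\end{equation}
for some $C,\epsilon>0$ and all large integers $r$. Indeed, a smaller complexity would make the sum $O(r^{c-1})$.

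\subsection{Weight Diagrams}\label{SS:diagrams}
We use the weight diagrams of Brundan and Stroppel in the notation of \cite{MS}. The \emph{diagram} of $\la$ labels each position $a\in\Z$ by $\times$ if $a$ lies in both $A(\la)$ and $B(\la)$, by $>$ if it lies only in $A(\la)$, by $<$ if it lies only in $B(\la)$, and by $\circ$ otherwise. The \emph{core} of $\la$ consists of the symbols $>$ and $<$ together with their positions. All other positions are called \emph{free}.

Two Kac modules have the same central character if and only if their highest weights have the same core (see \cite[Section 2.2]{CW}). Thus $\F=\bigoplus_{\kappa}\F_{\kappa}$, where $\F_{\kappa}$ consists of the modules whose composition factors have core $\kappa$. The core determines the atypicality.

Fix a core $\kappa$ of atypicality $k$. We number the free positions consecutively, giving the position $a$ the number
\[
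a-\#\{\text{core symbols to the left of }a\}.
\]
The \emph{coordinates} of a weight with core $\kappa$ are the numbers $x_{1}>\dots>x_{k}$ of its crosses. This identifies the weights with core $\kappa$ with the set $\Z^{k}_{>}$ of strictly decreasing $k$-tuples, and we write $K_{\kappa}(x)$, $L_{\kappa}(x)$ and $P_{\kappa}(x)$ for the corresponding modules. Put $|x|=x_{1}+\dots+x_{k}$. We write $x\leq y$ if $x_{s}\leq y_{s}$ for all $s$, and $i\in x$ if $i$ is an entry of $x$.

\section{Translation Functors}\label{S:translation}

\subsection{}
Fix a core $\kappa$ of positive atypicality and a free position $a$. We define a second core $\bar\kappa$, and for certain weights $\mu$ with core $\kappa$ a weight $\bar\mu$ with core $\bar\kappa$. Only the labels at $a$ and $a+1$ are changed.
\begin{itemize}
\item[(I)] If $a+1$ is not free, then $\bar\kappa$ and $\bar\mu$ are obtained by interchanging the labels at $a$ and $a+1$.
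\item[(II)] If $a+1$ is free, then $\bar\kappa$ reads $\lab{>}{<}$ at these positions. The weight $\bar\mu$ is defined only when $\mu$ reads $\lab{\times}{\circ}$, and it reads $\lab{>}{<}$. For such $\mu$, let $\mu^{+}$ be the weight which reads $\lab{\circ}{\times}$ instead.
\end{itemize}
Let $W=V$ if $\kappa$ has the symbol $<$ at $a+1$, and let $W=V^{*}$ otherwise. Define $T:\F_{\kappa}\to\F_{\bar\kappa}$ and $T':\F_{\bar\kappa}\to\F_{\kappa}$ by tensoring with $W$ and $W^{*}$, respectively, and projecting. These functors are exact, biadjoint, and commute with $\vee$. In particular
\begin{equation}\label{E:adjoint}
\Ext^{j}(T'M,M')\cong\Ext^{j}(M,TM').
\end{equation}

\begin{lemma}\label{L:Kac}
In case {\rm(I)} we have $TK(\mu)\cong K(\bar\mu)$ and $T'K(\bar\mu)\cong K(\mu)$. In case {\rm(II)} we have $TK(\mu)=0$ if $\mu$ reads $\lab{\times}{\times}$ or $\lab{\circ}{\circ}$. If $\mu$ reads $\lab{\times}{\circ}$, then $TK(\mu)\cong TK(\mu^{+})\cong K(\bar\mu)$, and there is an exact sequence
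\begin{equation}\label{E:ses}
0\to K(\mu^{+})\to T'K(\bar\mu)\to K(\mu)\to0.
\end{equation}
\end{lemma}

\begin{proof}
Since $V_{\bar0}$ is a $\fp$-submodule of $V$, the tensor identity gives, for any weight $\nu$, an exact sequence
\[
0\to K(V_{\bar0}\otimes L_{0}(\nu))\to V\otimes K(\nu)\to K(V_{\bar1}\otimes L_{0}(\nu))\to0.
\]
By Pieri's rule, the left term is the sum of the Kac modules obtained by raising one element of $A(\nu)$ by $1$, and the right term is the sum of those obtained by lowering one element of $B(\nu)$ by $1$. A move is allowed when it creates no repetition within $A(\nu)$ or within $B(\nu)$. Likewise, $V^{*}\otimes K(\nu)$ is filtered by the Kac modules obtained by lowering an element of $A(\nu)$ or raising an element of $B(\nu)$.

Only moves between $a$ and $a+1$ can lead from one of the cores $\kappa,\bar\kappa$ to the other. For $T$ these moves are
\begin{align*}
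&\text{(I)}&&\lab{\circ}{>}\mapsto\lab{>}{\circ},\quad\lab{\times}{>}\mapsto\lab{>}{\times},\quad\lab{\circ}{<}\mapsto\lab{<}{\circ},\quad\lab{\times}{<}\mapsto\lab{<}{\times},\\
&\text{(II)}&&\lab{\times}{\circ}\mapsto\lab{>}{<},\quad\lab{\circ}{\times}\mapsto\lab{>}{<},
\end{align*}
and for $T'$ they are the inverse moves. The move from $\bar\mu$ to $\mu^{+}$ raises an element of $A(\bar\mu)$, so $K(\mu^{+})$ is the submodule in \eqref{E:ses}.
\end{proof}

\subsection{}
We next translate the simple modules.

\begin{lemma}\label{L:simple}
If $\bar\mu$ is defined, then $TL(\mu)\cong L(\bar\mu)$. Otherwise $TL(\mu)=0$.
\end{lemma}

\begin{proof}
The module $TL(\mu)$ is a self-dual quotient of $TK(\mu)$, which is zero or a Kac module $K(\nu)$. A nonzero self-dual quotient of $K(\nu)$ has head and socle $L(\nu)$, and contains $L(\nu)$ only once, so it is simple. If $\bar\mu$ is defined, then $T'K(\bar\mu)$ maps onto $L(\mu)$ by Lemma~\ref{L:Kac}. Thus $TL(\mu)\neq0$ by adjunction, and $TL(\mu)\cong L(\bar\mu)$.

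It remains to prove that $TL(\mu^{+})=0$ in case (II). For this it suffices to show that $L(\mu)$ is a composition factor of $K(\mu^{+})$. Indeed, $TL(\mu)$ then accounts for the only copy of $L(\bar\mu)$ in $TK(\mu^{+})\cong K(\bar\mu)$.

The Casimir element of $U(\g)$ can be written as
\[
\sum_{i}\sum_{j\leq m}E_{i,j}E_{j,i}-\sum_{i}\sum_{j>m}E_{i,j}E_{j,i}=\Omega_{0}+2\sum_{i\leq m<j}E_{j,i}E_{i,j},
\]
with $\Omega_{0}$ central in $U(\g_{0})$. It acts on any $K(\nu)$ by the scalar by which $\Omega_{0}$ acts on $L_{0}(\nu)$, and this scalar is the same for $\nu=\mu$ and $\nu=\mu^{+}$. By Pieri's rule, $L_{0}(\mu)$ occurs in the subspace $\g_{-1}\otimes L_{0}(\mu^{+})$ of $K(\mu^{+})$. For $v$ in this copy of $L_{0}(\mu)$ we conclude that
\[
\sum_{i\leq m<j}E_{j,i}\otimes E_{i,j}v=0\qquad\text{in }\g_{-1}\otimes L_{0}(\mu^{+}).
\]
Hence $\g_{1}v=0$, and there is a nonzero map $K(\mu)\to K(\mu^{+})$.
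\end{proof}

\section{Kazhdan--Lusztig Polynomials}\label{S:KL}

\subsection{}
For a core $\kappa$ of atypicality $k$ and $x,y\in\Z^{k}_{>}$, set
\[
e_{x,y}(q)=\sum_{j\geq0}\dim\Ext^{j}(K_{\kappa}(x),L_{\kappa}(y))\,q^{j}.
\]
For $k=0$ this is $1$, by Kac's theorem. Now let $k\geq1$, and choose $i\in x$ with $i+1\notin x$; for example, $i=x_{1}$. Let $x^{+}$ be obtained from $x$ by replacing $i$ by $i+1$. If $i\in y$ and $i+1\notin y$, let $\bar y\in\Z^{k-1}_{>}$ be obtained from $y$ by deleting $i$ and subtracting $2$ from all larger entries. In particular $\bar x$ is defined. A term involving $\bar y$ is read as zero when $\bar y$ is not defined.

\begin{theorem}\label{T:recursion}
The series $e_{x,y}(q)$ does not depend on $\kappa$, and it involves only powers $q^{j}$ with $j\equiv|y|-|x|\pmod 2$. For $k\geq1$ and $i$ as above,
\begin{equation}\label{E:recursion}
e_{x,y}(q)=q\,e_{x^{+},y}(q)+e_{\bar x,\bar y}(q).
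\end{equation}
\end{theorem}

\begin{proof}
Let $a$ be the position numbered $i$. In case (I), the passage from $\mu$ to $\bar\mu$ does not change coordinates. By \eqref{E:adjoint} and Lemmas~\ref{L:Kac} and~\ref{L:simple}, it does not change the groups $\Ext^{j}(K(\s),L(\mu))$ either. It removes one core symbol from between the positions numbered $i$ and $i+1$. After repeating this step we may assume that these positions are adjacent, so that we are in case (II).

If $\mu$ has coordinates $y$, then $\bar\mu$ has coordinates $\bar y$. Apply $\Hom(-,L_{\kappa}(y))$ to the sequence \eqref{E:ses} ending in $K_{\kappa}(x)$. By \eqref{E:adjoint} and Lemma~\ref{L:simple}, we obtain a long exact sequence
\begin{multline*}
\dots\to\Ext^{j-1}(K_{\kappa}(x^{+}),L_{\kappa}(y))\to\Ext^{j}(K_{\kappa}(x),L_{\kappa}(y))\\
\to\Ext^{j}(K_{\bar\kappa}(\bar x),L_{\bar\kappa}(\bar y))\xrightarrow{\ \partial\ }\Ext^{j}(K_{\kappa}(x^{+}),L_{\kappa}(y))\to\cdots.
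\end{multline*}
Note that $|x^{+}|=|x|+1$ and $|\bar y|-|\bar x|\equiv|y|-|x|\pmod2$.

We prove the parity statement for all cores by induction on $k$ and then on $j$. If $j\not\equiv|y|-|x|$, the first displayed term vanishes by induction on $j$ and the third by induction on $k$. Hence the second vanishes too.

It follows that the source and target of $\partial$ are never both nonzero. So $\partial=0$, which gives \eqref{E:recursion}. The same double induction now shows that $e_{x,y}(q)$ is independent of $\kappa$.
\end{proof}

\subsection{}
We need only three consequences of the recursion.

\begin{cor}\label{C:three}
Let $x,y\in\Z^{k}_{>}$.
\begin{itemize}
\item[(a)] $\sum_{z\in\Z^{k}_{>}}e_{x,z}(q)=(1-q)^{-k}$.
\item[(b)] $e_{x,y}(q)$ is a polynomial, and $e_{x,y}(1)\leq k!$.
\item[(c)] If $x\leq y$, then $q^{|y|-|x|}$ occurs in $e_{x,y}(q)$.
\end{itemize}
\end{cor}

\begin{proof}
We prove (a) and (b) by induction on $k$, the case $k=0$ being clear. Applying \eqref{E:recursion} repeatedly, always to the largest entry, gives
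\[
e_{x,y}(q)=\sum_{t\geq0}q^{t}\,e_{(x_{2},\dots,x_{k}),\,\bar y^{(t)}}(q),
\]
where $\bar y^{(t)}$ is $\bar y$ formed with respect to $i=x_{1}+t$. For fixed $t$, the map $y\mapsto\bar y^{(t)}$ is a bijection from its domain onto $\Z^{k-1}_{>}$. Summing over $y$ therefore gives $\sum_{t}q^{t}(1-q)^{1-k}$, which proves (a). For fixed $y$, the term indexed by $t$ vanishes unless $x_{1}+t\in y$. So at most $k$ terms are nonzero, which proves (b).

For (c), use induction on $|y|-|x|$. If $x=y$, the constant term is $\dim\Hom(K_{\kappa}(x),L_{\kappa}(x))=1$. Otherwise take the least $s$ with $x_{s}<y_{s}$, and put $i=x_{s}$. If $s>1$, then $i+1\leq y_{s}<y_{s-1}=x_{s-1}$. Thus $i+1\notin x$ and $x^{+}\leq y$, and the claim follows from \eqref{E:recursion}.
\end{proof}

\subsection{}
Parity also determines the extensions between simple modules.

\begin{prop}\label{P:product}
For a core $\kappa$ of atypicality $k$ and $x,y\in\Z^{k}_{>}$,
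\[
\sum_{d\geq0}\dim\Ext^{d}(L_{\kappa}(x),L_{\kappa}(y))\,q^{d}=\sum_{z\in\Z^{k}_{>}}e_{z,x}(q)\,e_{z,y}(q).
\]
\end{prop}

\begin{proof}
Let $P_{\bullet}$ and $Q_{\bullet}$ be the minimal projective resolutions of $L_{\kappa}(x)$ and $L_{\kappa}(y)$. Then $Q_{\bullet}^{\vee}$ is an injective resolution of $L_{\kappa}(y)$. Write $\widetilde M$ for the $\g_{0}$-module $M/\g_{-1}M$. The $\g_{1}$-invariants of $M^{\vee}$ are $\widetilde M^{\vee}$, so for every $\g_{0}$-module $N$ we have
\begin{equation}\label{E:frobenius}
\Hom_{\g}(K(N),Q_{\bullet}^{\vee})\cong\Hom_{\g_{0}}(N,\widetilde Q_{\bullet}^{\vee}).
\end{equation}
All $\g_{0}$-modules here are semisimple. Taking $N=L_{0}(\s)$ shows that $L_{0}(\s)$ occurs in $H_{j}(\widetilde Q_{\bullet})$ with multiplicity $\dim\Ext^{j}(K(\s),L_{\kappa}(y))$. The corresponding statement holds for $P_{\bullet}$.

A projective module $P$ is a summand of a module induced from $\g_{0}$, so it is free over the exterior algebra $U(\g_{-1})$. Let $P^{(s)}$ be the submodule generated by the components of degree at least $s$. These components form a $\fp$-submodule. Hence, given a homogeneous $U(\g_{-1})$-basis of $P$, the basis elements of degree at least $s$ form a basis of $P^{(s)}$. It follows that $P^{(s)}/P^{(s+1)}$ is naturally isomorphic to $K(N)$, where $N$ is the degree $s$ component of $\widetilde P$.

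The total complex of $\Hom_{\g}(P_{\bullet},Q_{\bullet}^{\vee})$ computes $\Ext^{\bullet}(L_{\kappa}(x),L_{\kappa}(y))$, and its terms are finite dimensional. Filter it by the subcomplexes of maps vanishing on $P_{\bullet}^{(s)}$. By the injectivity of the $Q_{j}^{\vee}$ and \eqref{E:frobenius}, the associated graded complex is $\Hom_{\g_{0}}(\widetilde P_{\bullet},\widetilde Q_{\bullet}^{\vee})$. By the first paragraph, its cohomology has Poincar\'e series $\sum_{z}e_{z,x}(q)e_{z,y}(q)$. By Theorem~\ref{T:recursion} this cohomology lies in degrees congruent to $|x|+|y|$ modulo $2$, so the spectral sequence of the filtration degenerates.
\end{proof}

\section{Projective Modules}\label{S:proj}

\subsection{}
For the next three sections, fix a core $\kappa$ of atypicality $k\geq1$, and put
\[
\delta=k(m+n-k-1).
\]
The projective cover of a module $M$ is a summand of $U(\g)\otimes_{U(\g_{0})}M$, which is isomorphic to $\Lambda^{\bullet}(\g_{-1}\oplus\g_{1})\otimes M$ as a $\g_{0}$-module. Similarly, $P(\mu)$ is a summand of $U(\g)\otimes_{U(\g_{0})}L_{0}(\mu)$. Therefore
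\[
\dim L_{0}(\mu)\leq\dim P(\mu)\leq4^{mn}\dim L_{0}(\mu).
\]
By Weyl's formula, $\dim L_{0}(\mu)$ is a fixed positive constant times the product of the distances between pairs of elements of $A(\mu)$ and between pairs of elements of $B(\mu)$. For $\mu$ with core $\kappa$, the distances between two core symbols do not depend on $\mu$. The number of remaining factors is
\[
k(m-k)+k(n-k)+2\tbinom{k}{2}=\delta.
\]
Thus, up to a factor between two positive constants depending only on $\kappa$, \emph{the dimension of $P(\mu)$ is a product of $\delta$ distances, each from a cross to another cross or to a core symbol.}

\begin{lemma}\label{L:upper}
Let $M\in\F_{\kappa}$. All weights of $P_{0}(M),\dots,P_{d}(M)$ have entries of size $O(d)$. Consequently only $O(d^{k})$ highest weights with core $\kappa$ are among them, and every indecomposable summand of $P_{d}(M)$ has dimension $O(d^{\delta})$. The implied constants depend only on $M$.
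\end{lemma}

\begin{proof}
Passing from a module to its projective cover changes weights by weights of $\Lambda^{\bullet}(\g_{-1}\oplus\g_{1})$, whose entries are at most $m+n$ in absolute value. Applying this to the successive syzygies of $M$ gives the first assertion. A highest weight with core $\kappa$ is determined by the positions of its $k$ crosses, and for the weights in question these positions are $O(d)$. The other assertions follow.
\end{proof}

\subsection{}
For an integer $r\geq1$, consider the box
\[
Y_{r}=\{\,y\in\Z^{k}\mid 0\leq y_{s}-2(k+1-s)r<r\ \text{ for }1\leq s\leq k\,\}.
\]
It is a subset of $\Z^{k}_{>}$ with $r^{k}$ elements, each satisfying $|y|\leq3k^{2}r$.

\begin{lemma}\label{L:lower}
There is an $\epsilon>0$ such that $\dim P_{\kappa}(y)\geq\epsilon r^{\delta}$ for all large $r$ and all $y\in Y_{r}$.
\end{lemma}

\begin{proof}
The entries of $y$ are at least $2r$ and differ pairwise by more than $r$. The same is then true of the positions of the crosses. Once all core symbols lie to the left of $r$, each of the $\delta$ distances exceeds $r$.
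\end{proof}

\section{Complexity for Kac Modules}\label{S:kac}

\subsection{}
We can now prove \eqref{E:kac}.

\begin{theorem}\label{T:kac}
If $\atyp(\la)=k$, then
\[
c_{\F}(K(\la))=c_{\F}(K^{-}(\la))=(m+n)k-k^{2}.
\]
\end{theorem}

\begin{proof}
By Section~\ref{SS:gl} we may assume that $k\geq1$ and $K(\la)=K_{\kappa}(x)$. We verify \eqref{E:criterion} for $P_{\bullet}=P_{\bullet}(K(\la))$ with $c=\delta+k=(m+n)k-k^{2}$.

By Corollary~\ref{C:three}(a), $P_{d}$ has exactly $\binom{d+k-1}{k-1}$ indecomposable summands. So $\dim P_{d}=O(d^{\delta+k-1})$ by Lemma~\ref{L:upper}.

For large $r$, every $y\in Y_{r}$ satisfies $x\leq y$. By Corollary~\ref{C:three}(c), $P_{\kappa}(y)$ is then a summand of $P_{d}$ for $d=|y|-|x|\leq4k^{2}r$. Lemma~\ref{L:lower} gives
\[
\sum_{d\leq4k^{2}r}\dim P_{d}\geq r^{k}\cdot\epsilon r^{\delta}.
\]

Finally, $K^{-}(\la)$ is the twist of $K(\la)^{*}$ by $\omega$, and twisting does not affect complexity. The module $K(\la)^{*}$ is free over $U(\g_{-1})$ on its top degree component $(\Lambda^{mn}(\g_{-1})\otimes L_{0}(\la))^{*}$, so it is again a Kac module. Its diagram is the mirror image of that of $\la$ under $a\mapsto m+n+1-a$, and so it has atypicality $k$.
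\end{proof}

\section{Complexity for Simple Modules}\label{S:simple}

\subsection{}
The proof of \eqref{E:simple} is the same count, with one more box.

\begin{theorem}\label{T:simple}
If $\atyp(\la)=k$, then
\[
c_{\F}(L(\la))=(m+n)k-k^{2}+k.
\]
\end{theorem}

\begin{proof}
Again we may assume that $k\geq1$ and $L(\la)=L_{\kappa}(x)$. We verify \eqref{E:criterion} for $P_{\bullet}=P_{\bullet}(L(\la))$ with $c=\delta+2k$.

Sum the identity of Proposition~\ref{P:product} over $y$. By Corollary~\ref{C:three}(a), the number of indecomposable summands of $P_{d}$ is the coefficient of $q^{d}$ in
\[
(1-q)^{-k}\sum_{z}e_{z,x}(q).
\]
If $q^{j}$ occurs in $e_{z,x}(q)$, then $\Hom(K_{\kappa}(z),P_{j}^{\vee})\neq0$, so the highest weight of $K_{\kappa}(z)$ is a weight of $P_{j}$. By Lemma~\ref{L:upper}, only $O(d^{k})$ tuples $z$ contribute to the coefficient of $q^{d}$. By Corollary~\ref{C:three}(b), each contributes at most $k!\binom{d+k-1}{k-1}$. Thus $P_{d}$ has $O(d^{2k-1})$ indecomposable summands, and $\dim P_{d}=O(d^{\delta+2k-1})$.

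For the lower bound, let $y,w\in Y_{r}$ and put $z=(-w_{k},\dots,-w_{1})$. For large $r$ we have $z\leq x\leq y$. By Corollary~\ref{C:three}(c), the product $e_{z,x}(q)e_{z,y}(q)$ contains the power $q^{d}$ with
\[
d=|x|+|y|+2|w|\leq10k^{2}r.
\]
There are $r^{k}$ choices for $w$. By Proposition~\ref{P:product}, each of the $r^{k}$ modules $P_{\kappa}(y)$ with $y\in Y_{r}$ therefore occurs at least $r^{k}$ times in $P_{0}\oplus\dots\oplus P_{10k^{2}r}$. Lemma~\ref{L:lower} gives
\[
\sum_{d\leq10k^{2}r}\dim P_{d}\geq r^{k}\cdot r^{k}\cdot\epsilon r^{\delta}.\qedhere
\]
\end{proof}

\subsection{}
The two proofs also count the summands without their dimensions. The number of indecomposable summands of $P_{d}(M)$ has rate of growth $k$ for a Kac or dual Kac module, and $2k$ for a simple module. This recovers the values of the categorical invariant $z_{\F}$ found in \cite[Theorem 9.1.1]{BKN4}.

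\section{Associated Varieties and Support Varieties}

\subsection{}
The associated variety $\X_{M}$ consists of $0$ and the odd elements $u\in\g$ with $[u,u]=0$ such that $M$ is not free over $\C[u]/(u^{2})$. The support variety $\V_{(\g,\g_{0})}(M)$ is the support of $\Ext^{\bullet}(M,M)$ over the ring $\Ext^{\bullet}(\C,\C)$. To deduce \eqref{E:geometric} we quote three facts, none of which was used above. Let $k=\atyp(\la)$.
\begin{itemize}
\item[(i)] $\dim\X_{L(\la)}=(m+n)k-k^{2}$ \cite[Theorems 4.5 and 5.4]{DS}.
\item[(ii)] The support variety of $L(\la)$ has dimension $k$, and those of $K(\la)$ and $K^{-}(\la)$ are $\{0\}$ \cite[Theorem 4.8.1 and Corollary 3.3.1]{BKN2}.
\item[(iii)] For a finite dimensional module $M$ over the exterior algebra $U(\g_{1})$, the rank variety (the set of $u\in\g_{1}$ over which $M$ is not free, together with $0$) is closed. Its dimension is the rate of growth of the minimal free resolution of $M$ \cite[Section 3]{AAH}.
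\end{itemize}

\begin{theorem}
Let $\atyp(\la)=k$.
\begin{itemize}
\item[(a)] $\X_{K(\la)}$ and $\X_{K^{-}(\la)}$ are the varieties of matrices of rank at most $k$ in $\g_{1}$ and $\g_{-1}$, respectively.
\item[(b)] Formula \eqref{E:geometric} holds for $M=K(\la)$, $K^{-}(\la)$ and $L(\la)$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $M=K(\la)$. We first show that $\X_{M}\subseteq\g_{1}$, by the degeneration used in \cite[Theorem 6.4.1]{BKN4}. Let $u=u_{-1}+u_{1}$ satisfy $[u,u]=0$, where $u_{\pm1}\in\g_{\pm1}$ and $u_{-1}\neq0$. Since $M$ is free over $U(\g_{-1})$, the operator $u_{-1}$ has rank $\frac12\dim M$. Because $M$ is graded, $u$ has the same rank as $u_{-1}+t^{2}u_{1}$ for every $t\neq0$. Taking $t$ small shows that this rank is at least $\frac12\dim M$, so $u\notin\X_{M}$.

Thus $\X_{M}$ is the rank variety in (iii), and we claim that its dimension is $c_{\F}(M)$. A projective resolution in $\F$ restricts to a free resolution over $U(\g_{1})$, so $\dim\X_{M}\leq c_{\F}(M)$. Conversely, by choosing $\g_{0}$-stable spaces of generators at each step, we can realize the minimal free resolution of $M$ over $U(\g_{1})$ by $\fp$-modules induced from $\g_{0}$. Inducing to $\g$ gives a projective resolution of $U(\g)\otimes_{U(\fp)}M$ with the same rate of growth. The multiplication map from this module to $M$ is split by the map induced from the inclusion $L_{0}(\la)\subseteq M$. Hence $c_{\F}(M)\leq\dim\X_{M}$.

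The variety $\X_{M}$ is closed and stable under $GL(m)\times GL(n)$, so it consists of the matrices of rank at most $h$ for some $h\leq\min(m,n)$. Its dimension $h(m+n-h)$ is strictly increasing in $h$ in this range, so $h=k$ by Theorem~\ref{T:kac}. The statement for $K^{-}(\la)$ follows by twisting with $\omega$, as in the proof of that theorem. This proves (a).

Part (b) follows from (a), facts (i) and (ii), and Theorems~\ref{T:kac} and~\ref{T:simple}.
\end{proof}

\end{document}
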